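\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Dividing Land into Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to divide a square piece of land among $n$ agents with different valuations when every agent must receive a square plot.
It is known that no more than a $\frac{1}{2n}$ fraction of the total value can be guaranteed in this setting.
We prove that there is always an envy-free allocation in which every agent obtains at least $\frac{1}{30n}$.
The previous guarantee was $\frac{1}{4n^2}$, and our result answers the question of Segal-Halevi, Nitzan, Hassidim, and Aumann of whether envy-freeness is compatible with a share of order $1/n$.
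It extends to cubes in every dimension.
When envy is allowed, we guarantee $\frac{1}{2n+C}$ for a (large) absolute constant $C$, where the previous guarantee was $\frac{1}{4n-4}$.
This confirms the half-proportionality conjecture of the same authors for square land, up to the additive constant in the denominator.
\end{abstract}

\section{Introduction}

Land has served as a motivating example for cake cutting throughout the history of the subject, which begins with Steinhaus~\cite{Steinhaus48}.
Two fairness criteria dominate the literature.
An allocation among $n$ agents is \emph{proportional} if everyone obtains at least $1/n$ of her value for the whole resource, and \emph{envy-free} if nobody would rather have someone else's piece.
When the resource is an interval, both can be achieved with one subinterval per agent~\cite{DubinsSp61,Stromquist80}.

How much do these theorems say about actual land?
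Applied to a square estate, they produce parallel strips, which may be far too narrow to build on.
Segal-Halevi, Nitzan, Hassidim, and Aumann~\cite{SegalhaleviNiHa17} therefore required every plot to be a square, and allowed some land to stay unallocated.
They showed that for $n\geq 2$, no share above $\frac{1}{2n}$ can be guaranteed.
They attained $\frac{1}{2n}$ for identical valuations and $\frac{1}{4n-4}$ in general, and conjectured that such a \emph{half-proportional} share of $\frac1{2n}$ is always attainable.
In a second paper~\cite{SegalhaleviNiHa20}, they proved that an envy-free allocation of squares can give every agent more than $\frac{1}{4n^2}$, and left open whether a share of order $1/n$ is compatible with envy-freeness.

In this paper, we approach both problems with an idea that Bei and Suksompong~\cite{BeiSu19} used for a cake in the form of a graph.
They root a tree, descend to a lowest subtree that is valuable enough for some agent, and carve a piece out of it.
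Because nothing further down is valuable enough for anyone, the piece consists of at most two parts that are cheap for everyone, and the rest of the cake is again a connected graph.
This yields a share of $\frac{1}{2n-1}$.
The obstacle in the plane is that removing a square can leave a thin sliver, which may hold much value even though every square inside it is nearly worthless.
We give two ways of removing a lowest valuable piece, at the price of a few cheap squares, that keep such slivers under control.

\subsection{Our Results}

Our model, which is that of Segal-Halevi et al., is described in Section~\ref{sec:prelim}.
Table~\ref{table:results} compares our guarantees with the best earlier ones that we know of.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & Previous guarantee & This paper & Upper bound \\
\midrule
Envy-free & $1/(4n^2)$ \cite{SegalhaleviNiHa20} & $1/(30n)$ & $1/(2n)$ \cite{SegalhaleviNiHa17} \\
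Envy allowed & $1/(4n-4)$ \cite{SegalhaleviNiHa17} & $1/(2n+C)$ & $1/(2n)$ \cite{SegalhaleviNiHa17} \\
\bottomrule
\end{tabular}
\caption{Shares for $n\geq 2$ agents who divide a square into square plots.}
\label{table:results}
\end{table}

In Section~\ref{sec:envy}, we settle the question on envy-freeness: there is always an envy-free allocation of squares that gives every agent at least $\frac{1}{30n}$.
The best share compatible with envy-freeness is therefore $\Theta(1/n)$.
The result holds for cubes in any dimension, with a constant that depends on the dimension.

In Section~\ref{sec:prop}, we drop envy-freeness and guarantee $\frac{1}{2n+C}$ for an absolute constant $C$.
The best share for square land is thus $\frac{1}{2n}-O(1/n^2)$, which closes the factor-two gap asymptotically.
We do not prove the conjectured bound of exactly $\frac{1}{2n}$.
Our proof gives $C=10^{10}$, which we have not tried to optimize, so it improves on $\frac{1}{4n-4}$ only for very large $n$.

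\subsection{Further Related Work}

Segal-Halevi et al.~\cite{SegalhaleviNiHa17} obtained the tight share $\frac{1}{2n-1}$ for land with only two or three walls, where plots may spill over the open sides.
Section~\ref{sec:prop} builds on their procedures.
In particular, ranking the corners of a staircase along a diagonal and discarding the land behind the winning square (Lemma~\ref{lem:shadow}) comes from their quarter-plane procedure, and Lemma~\ref{lem:step} is a local counterpart of their three-wall procedure.
Our contribution there is to make such steps work in land that is closed on all sides, with a loss that does not grow with $n$.
Elkind et al.~\cite{ElkindSeSu21} studied square plots under a different benchmark, the ordinal maximin share.

In Section~\ref{sec:envy}, agents repeatedly trade their pieces for slightly better unallocated ones.
This device was used for interval cakes by Arunachaleswaran et al.~\cite{ArunachaleswaranBaKu19} and for star graphs by Yuen and Suksompong~\cite{YuenSu23}, and it is related to the minimal envied sets of Chaudhury et al.~\cite{ChaudhuryKaMe21}.
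Differences of two nested boxes are a standard tool in geometric data structures~\cite{AryaMoNe98} and approximation theory~\cite{CohenDePe99}.

\section{Preliminaries}
\label{sec:prelim}

The \emph{land} is a cube $S\subseteq\mathbb{R}^d$, where $d\geq 2$.
All cubes, squares, and rectangles in this paper are axis-parallel.
There are $n$ agents, and agent $i$ has a \emph{valuation} $f_i$, given by a nonnegative integrable density that vanishes outside $S$.
Boundaries of cubes thus have no value, and the value of a cube varies continuously with its position and size.
Unless we say otherwise, $f_i(S)=1$.

An \emph{allocation} is a tuple $(A_1,\dots,A_n)$ of cubes in $S$ with pairwise disjoint interiors.
It is \emph{envy-free} if $f_i(A_i)\geq f_i(A_j)$ for all $i,j$.
Its \emph{egalitarian welfare} is $\min_i f_i(A_i)$.

\section{Envy-Freeness}
\label{sec:envy}

The goal of this section is the following theorem.
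Let $K_d=3^{d+1}+2^{d+1}-5$, so that $K_2=30$.

\begin{theorem}
\label{thm:envy}
For any $d\geq 2$ and any $n$, there exists an envy-free allocation with egalitarian welfare at least $\frac{1}{K_d\,n}$.
\end{theorem}

Each agent will hold a cube together with a surrounding area that is reserved for her.
We choose these areas so that the land outside them can always be covered by few cubes.

\subsection{Shells}

In this section we let $S=[0,1)^d$ and take all boxes to be half-open.
Halving $S$ in every coordinate gives $2^d$ \emph{children}, and repeating this gives an infinite rooted tree of cubes, which we call \emph{cells}.
Any two cells are nested or disjoint.

\begin{definition}
A \emph{shell} is a set $A\setminus B$, where $A$ is a cell and $B$ is either empty or a cell strictly contained in $A$.
We call $A$ the \emph{outer cell} and $B$ the \emph{hole}.
\end{definition}

A shell contains at least three children of its outer cell, so the outer cell is the smallest cell containing the shell.
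Put
\[
\kappa=3^d-1,\qquad \nu=\kappa+2^d-2,\qquad \mu=\kappa+\nu+1 .
\]

\begin{lemma}
\label{lem:shell}
Every shell is a union of at most $\kappa$ cubes.
\end{lemma}

\begin{proof}
We may assume that the hole $B$ is nonempty, with side length $s$.
In each coordinate, $B$ splits the side of the outer cell $A$ into a middle interval of length $s$ and at most two nonempty outer intervals, whose lengths are multiples of $s$.
The shell is the union of at most $3^d-1$ products of such intervals, each having at least one outer factor.
Take one of these products, and let $\ell\geq s$ be the length of its longest outer factor.
Keep this factor, and extend every other factor to an interval of length $\ell$ within the corresponding side of $A$.
The resulting cube contains the product, lies in $A$, and avoids $B$.
\end{proof}

Given some disjoint shells, we call a shell \emph{free} if it is disjoint from all of them.

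\begin{lemma}
\label{lem:complement}
Let $X_1,\dots,X_m$ be disjoint shells contained in a cell $A$, where $m\geq 1$.
Then $A\setminus(X_1\cup\dots\cup X_m)$ is a union of at most $\mu m-\nu$ cubes, each of which lies in a free shell contained in $A$.
\end{lemma}

\begin{proof}
We use induction on $m$.
Let $B$ be the smallest cell containing all of the $X_i$.
The set $A\setminus B$ is empty or a free shell, so it needs at most $\kappa$ cubes by Lemma~\ref{lem:shell}.
For the part inside $B$, there are two possibilities.
\begin{itemize}
\item Case 1: $B$ is the outer cell of some $X_i$.
Then all other shells lie in the hole of $X_i$.
If $m=1$, the hole is empty or a free cell, and we use at most $\kappa+1=\mu-\nu$ cubes in total.
If $m>1$, applying the inductive hypothesis to the hole gives a total of at most $\kappa+\mu(m-1)-\nu\leq\mu m-\nu$.
\item Case 2: Every $X_i$ lies in a child of $B$.
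By the choice of $B$, the number $r$ of children containing some $X_i$ is at least $2$.
The inductive hypothesis applies to each of these children, and the other children are free cells.
The total is at most $\kappa+(2^d-r)+\mu m-r\nu\leq \nu+\mu m-2\nu=\mu m-\nu$.\qedhere
\end{itemize}
\end{proof}

\subsection{Trading Up}

We now combine the two lemmas with the choice of a lowest valuable part of the tree.

\begin{proof}[Proof of Theorem~\ref{thm:envy}]
Fix $0<\varepsilon<\frac{1}{K_dn}$.
At any time, each agent holds either nothing or a shell together with a cube inside it, and the held shells are disjoint.
Let $u_i$ be the value of agent $i$ for her cube, with $u_i=0$ if she holds nothing.
Call a cube $Q$ \emph{tempting} if $f_i(Q)>u_i+\varepsilon$ for some $i$.
The numbers $u_i$ will never decrease, so a cube that is not tempting never becomes tempting.
We maintain two properties:
\begin{itemize}
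\item[(i)] no held cube is tempting;
\item[(ii)] every held shell is a union of at most $\kappa+2^d-1$ cubes that are not tempting.
\end{itemize}

Initially nobody holds anything.
Suppose that some shell that is free with respect to the held shells contains a tempting cube.
Sufficiently small cubes are worth at most $\varepsilon$ to everyone, so among all such shells there is one, say $X$, whose outer cell is smallest.
Shrink a tempting cube of $X$ continuously until it becomes a cube $Q$ with $\max_i\,(f_i(Q)-u_i)=\varepsilon$.
An agent attaining this maximum releases whatever she holds and takes $X$ and $Q$.

Property (i) is preserved by the choice of $Q$.
For (ii), intersect $X$ with the children of its outer cell.
Each nonempty intersection was a free shell with a smaller outer cell, and so contains no tempting cube.
At least $2^d-1$ of the intersections are cells, and Lemma~\ref{lem:shell} applies to the remaining one if it is nonempty.
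This proves (ii).

Every step raises some $u_i$ by $\varepsilon$, so the process stops after at most $n/\varepsilon$ steps.
It makes at least one step, as $S$ is initially tempting.
When it stops, no free shell contains a tempting cube.
By Lemma~\ref{lem:complement} and (ii), the land is then a union of at most
\[
(\mu+\kappa+2^d-1)\,n=K_d\,n
\]
cubes that are not tempting.
Hence $1\leq K_dn(u_i+\varepsilon)$ for every $i$.
In particular, every agent $i$ holds a cube $A_i$, and together with (i) we have
\[
f_i(A_i)\geq\frac{1}{K_dn}-\varepsilon
\qquad\text{and}\qquad
f_i(A_i)\geq f_i(A_j)-\varepsilon\quad\text{for all } i,j.
\]
Finally, let $\varepsilon\to0$ along a sequence on which the centers and side lengths of all $n$ cubes converge.
The limit cubes have disjoint interiors, and by continuity they satisfy both inequalities with $\varepsilon=0$.
\end{proof}

By rescaling the coordinates, Theorem~\ref{thm:envy} also divides any box into plots of the same shape as the box.
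It therefore gives the share $\frac{1}{30n}$ when the land and the plots are rectangles of aspect ratio at most $R$.
For this case, too, the previous guarantee was $\frac{1}{4n^2}$~\cite{SegalhaleviNiHa20}.

\section{Proportionality}
\label{sec:prop}

We now allow envy and determine the leading constant in the plane.

\begin{theorem}
\label{thm:prop}
Let $C=10^{10}$.
For $d=2$ and any $n$, there exists an allocation with egalitarian welfare at least $\frac{1}{2n+C}$.
\end{theorem}

In this section, squares are closed, $S=[-1,1]^2$, and valuations are scaled so that $f_i(S)=2n+C$.
We serve the agents one at a time, giving each a square of value $1$.
An agent who has not been served is \emph{waiting}.
A square in the plane is \emph{light} if it is worth at most $1$ to every waiting agent; once light, it stays light.
We will either serve everyone or cover $S$ by fewer than $2n+C$ light squares.
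The latter is impossible while someone is waiting.

\subsection{Regions and Corners}

A \emph{region} is a closed simple polygon $P$ with axis-parallel edges whose \emph{rows} and \emph{columns} (intersections with horizontal and vertical lines) are connected or empty.
An edge is a \emph{floor}, \emph{ceiling}, \emph{left wall}, or \emph{right wall} according to whether $P$ lies locally above it, below it, to its right, or to its left.
A \emph{corner} is a convex vertex, and $k(P)\geq4$ denotes the number of corners.
An \emph{SW corner} joins a floor to a left wall, and an \emph{SE corner} joins a floor to a right wall.

The lower boundary of $P$ is the graph of a step function $h$, which we take to be $\infty$ where the column is empty.
This function is first nonincreasing and then nondecreasing, and it attains its minimum on a single floor, the \emph{bottom edge}.
The SW and SE corners are the lower ends of its downward and upward jumps, respectively.
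For every $p\in P$ there is an SW corner $w\leq p$ (coordinatewise): take a point that minimizes $x+y$ over $\{z\in P: z\leq p\}$.

Fix a \emph{scale} $\delta>0$.
For an SW corner $v=(x_v,y_v)$, let $\sigma(v)$ be the largest $s\in(0,\delta]$ such that $[x_v,x_v+s]\times[y_v,y_v+s]$ is light, and let $Q_v$ be this square.
It need not lie in $P$.
If $\sigma(v)<\delta$, then $Q_v$ is worth exactly $1$ to some waiting agent.
Define
\[
\varphi(v)=x_v+y_v+\sigma(v),\qquad
H(v,s)=\{(x,y): x<x_v+s,\ y<y_v+s\}.
\]
For an SE corner we use the mirror images of these definitions; in particular, $\varphi(v)=-x_v+y_v+\sigma(v)$.
A corner $v$ of either type is \emph{admissible} if $\varphi(w)\geq\varphi(v)$ for every corner $w$ of the same type in $H(v,\sigma(v))$.

\begin{lemma}
\label{lem:shadow}
Let $v$ be an SW corner, let $s>0$, and let $W$ be the set of SW corners in $H(v,s)$.
If $\varphi(w)\geq x_v+y_v+s$ for all $w\in W$, then $P\cap H(v,s)$ is covered by the squares $Q_w$ with $w\in W$, and lies in the strip $|x-x_v|\leq\delta$.
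\end{lemma}

\begin{proof}
Since $v\in W$, we have $s\leq\sigma(v)\leq\delta$.
Let $p\in P\cap H(v,s)$, and choose an SW corner $w\leq p$; note that $w\in W$.
If $p\geq v$, then $p\in Q_v$.
Otherwise $x_p+y_p<x_v+y_v+s\leq\varphi(w)$, so $(x_p-x_w)+(y_p-y_w)<\sigma(w)$ and $p\in Q_w$.
For the last claim, $x_p<x_v+\delta$, and
$x_p\geq x_w\geq x_v+(y_v+s-y_w)-\sigma(w)>x_v-\delta$.
\end{proof}

\subsection{Removing One Square}

We need two conditions on a region.
The first rules out slivers.
The second says that near its southwest extreme, the region is open either upward or to the right.

\begin{definition}
A \emph{slot} of $P$ is a non-square rectangle in $P$, of positive area, whose two longer sides lie on the boundary of $P$.
Its \emph{width} is the length of its shorter sides.
The region is \emph{$\delta$-regular} if it has no slot of width at most $\delta$.
\end{definition}

\begin{definition}
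Let $\ell=\min_{p\in P}(x_p+y_p)$.
The SW side of $P$ is \emph{$\delta$-clear} if for every $p\in P$ with $x_p+y_p\leq\ell+\delta$, the box $p+[-6\delta,6\delta]^2$ misses all ceilings or misses all right walls.
Clearness of the SE, NW, and NE sides is defined by reflection.
\end{definition}

The next lemma is our analogue of the piece that costs twice the threshold in~\cite{BeiSu19}.
If every corner is counted as one light square, then serving an agent costs at most two light squares.
By reflection, the lemma applies to all four sides.

\begin{lemma}
\label{lem:step}
Let $P$ be a $\delta$-regular region whose SW side is $\delta$-clear, and let $\ell=\min_{p\in P}(x_p+y_p)$.
There exist a $\delta$-regular region $P'\subseteq P$ and a family $\mathcal L$ of light squares covering $P\setminus P'$ such that $x+y\leq\ell+6\delta$ on $P\setminus P'$ and one of the following holds:
\begin{itemize}
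\item[(a)] $|\mathcal L|=1$ and $k(P')\leq k(P)-1$;
\item[(b)] $|\mathcal L|+k(P')\leq k(P)+2$, and the closure of $P\setminus P'$ contains a light square $Q$ that has side length $\delta$ or is worth exactly $1$ to some waiting agent.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v_0$ be an SW corner that minimizes $\varphi$; it is admissible.
Since $\ell$ is attained at an SW corner, $\varphi(v_0)\leq\ell+\delta$.
Move the origin to $v_0$, so that $-\delta\leq\ell\leq0$.
By clearness, and after exchanging the two coordinates if necessary, $[-6\delta,6\delta]^2$ misses all ceilings.
Points of $P$ with $|x|\leq5\delta$ have $y\geq-6\delta$, and therefore
\begin{equation}
\label{eq:open}
\text{every nonempty column of $P$ with $|x|\leq5\delta$ extends above height $6\delta$.}
\end{equation}

We will obtain $P'$ by raising $h$, only in columns with $|x|\leq4\delta$ and only to heights of at most $\delta$, so that it remains first nonincreasing and then nondecreasing.
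By~\eqref{eq:open}, any such change yields a region.
The removed points satisfy $x+y\leq5\delta\leq\ell+6\delta$.
Moreover, the altered columns remain longer than $\delta$, so no slot of width at most $\delta$ arises between a floor and a ceiling.
For regularity, we thus only need to examine slots between two walls.

Let $[x_L,x_R]\times\{y_0\}$ be the bottom edge, and note that $x_L\geq0$ and $y_0\leq0$.

\medskip\noindent\emph{Step 1: A light bottom.}
Suppose that $x_R\leq2\delta$, that $x_R-x_L\leq\delta$, and that the square standing on the bottom edge is light.
By regularity, the shorter of the two walls rising from this edge has length at most $x_R-x_L$.
It ends at a height $\beta\leq\delta$, and by~\eqref{eq:open} it is followed by a floor.
Replace $h$ by $\max(h,\beta)$.
The removed part lies in the light square, two corners disappear, at most one appears, and no wall is created or extended.
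Hence (a) holds.
From now on, assume that Step 1 does not apply.

\medskip\noindent\emph{Step 2: Choosing a corner.}
We choose an admissible SW corner $v$ such that the upper right vertex $q$ of $Q_v$ satisfies
\begin{equation}
\label{eq:choice}
|x_v|\leq3\delta,\qquad y_q\leq\delta,\qquad x_q\leq x_R .
\end{equation}
\begin{itemize}
\item Case 1: $x_R>2\delta$.
Take $v=v_0$.
Then $x_q=y_q\leq\delta$, and \eqref{eq:choice} holds.
\item Case 2: $x_R\leq2\delta$.
Call an admissible SW or SE corner $w$ a \emph{candidate} if $|x_w|\leq3\delta$ and $y_w+\sigma(w)\leq\delta$; for example, $v_0$ is one.
Let $v$ be a candidate for which $y_v+\sigma(v)$ is smallest.
If it is an SE corner, reflect in the line $x=0$.
This does not affect~\eqref{eq:open}, the definition of a candidate, or the range of columns that we may alter, and in either event $|x_L|,|x_R|\leq2\delta$.

It remains to check that $x_q\leq x_R$.
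Since Step 1 does not apply, the corner $b=(x_L,y_0)$ has $\sigma(b)\leq x_R-x_L$.
If $x_q>x_R$, then $b\in H(v,\sigma(v))$, and admissibility gives
$x_q+y_v=\varphi(v)\leq\varphi(b)\leq x_R+y_0\leq x_R+y_v$, a contradiction.
\end{itemize}

\noindent\emph{Step 3: Removing the square.}
Between $x_v$ and $x_q$ we have $h\leq y_v$, so $Q_v\subseteq P$ by~\eqref{eq:open}.
We let $Q=Q_v$.
Replace $h$ by $\max(h,y_q)$ on $x<x_q$, and call the resulting region $P_1$.
Let $W$ be the set of SW corners of $P$ in $H(v,\sigma(v))$.
By Lemma~\ref{lem:shadow}, the removed part is covered by the squares $Q_w$ with $w\in W$, and the altered columns have $|x|\leq4\delta$.
All corners in $W$ disappear.
At most two corners appear: one at the left end of the floor at height $y_q$, and one on the line $x=x_q$.
If $P_1$ is $\delta$-regular, then (b) holds with $P'=P_1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
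\fill[gray!15] (0,2.4)--(0,1.2)--(0.8,1.2)--(0.8,0.4)--(1.8,0.4)--(1.8,0)--(2.8,0)--(2.8,2.4)--cycle;
\filldraw[fill=gray!45] (0.8,0.4) rectangle (2.8,2.4);
\draw[dashed] (2.8,0.5) rectangle (3.6,2.4);
\draw[very thick] (0,3.1)--(0,1.2)--(0.8,1.2)--(0.8,0.4)--(1.8,0.4)--(1.8,0)--(3.3,0)--(3.3,0.5)--(3.6,0.5)--(3.6,3.1);
\fill (0.8,0.4) circle (0.05) node[below left] {$v$};
\fill (2.8,2.4) circle (0.05) node[above] {$q$};
\fill (3.6,0.5) circle (0.05) node[below right] {$e$};
\node at (1.8,1.4) {$Q_v$};
\node at (3.2,1.4) {\small slot};
\node[right] at (3.6,1.8) {$E$};
\end{tikzpicture}
\caption{Step 3 removes the shaded area. This may leave a slot, which Step 4 removes.}
\label{fig:slot}
\end{figure}

\medskip\noindent\emph{Step 4: Removing the slots.}
Suppose that $P_1$ has a slot of width at most $\delta$.
The only wall of $P_1$ that may not be contained in a wall of $P$ is a left wall with upper end $q$.
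So every such slot lies between this wall and a right wall of $P$.
Choose one whose top is highest, and let $\beta$ be the height of its top.
Let $E$ be the right wall of $P$ along it, and let $e$ be the lower end of $E$ (see Figure~\ref{fig:slot}).
Then
\begin{equation}
\label{eq:slot}
0<x_e-x_q\leq\delta,\qquad \beta-y_e>x_e-x_q,
\end{equation}
and $\beta$ is the smaller of $y_q$ and the height of the upper end of $E$.
Since $|x_e|\leq3\delta$ and $y_e<\delta$, it follows from~\eqref{eq:open} that $E$ is an upward jump of $h$ and $e$ is an SE corner.
Hence $x_R\leq x_e\leq x_q+\delta$.
In Case 1 this would give $x_R\leq2\delta$, so we are in Case 2.

Let $W'$ be the set of SE corners of $P$ at height less than $\beta$.
It contains $e$, and all of its members satisfy $-2\delta\leq x_R\leq x\leq x_e\leq3\delta$.
Let $w$ minimize $\varphi$ over $W'$.
Suppose that $y_w+\sigma(w)<\beta$.
Then every SE corner in $H(w,\sigma(w))$ belongs to $W'$, so $w$ is admissible.
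It is thus a candidate with $y_w+\sigma(w)<y_q$, contrary to the choice of $v$.
Therefore $y_w+\sigma(w)\geq\beta$, and
\[
\varphi(w')\geq\varphi(w)\geq\beta-x_w\geq\beta-x_e\qquad\text{for all } w'\in W'.
\]
We can now apply the mirror image of Lemma~\ref{lem:shadow} to $e$ with $s=\beta-y_e$.
By~\eqref{eq:slot}, it shows that the squares $Q_{w'}$ with $w'\in W'$ cover all points of $P$ with $x\geq x_q$ and $y<\beta$.

Obtain $P'$ from $P_1$ by raising its lower boundary to height $\beta$ wherever it is lower.
This only alters columns between $x_q$ and $x_e$.
The family $\mathcal L=\{Q_w: w\in W\cup W'\}$ covers $P\setminus P'$, and all corners in $W\cup W'$ have disappeared.
At most two corners of $P'$ are not corners of $P$.
Indeed, if $\beta=y_q$, they can only be the two ends of the new bottom edge.
If $\beta<y_q$, then $E$ ends at height $\beta$, so the right end of the new bottom edge is an old corner; the new corners can only be $(x_q,\beta)$ and the left end of the floor at height $y_q$.
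Hence $|\mathcal L|+k(P')\leq k(P)+2$.
Finally, every wall of $P'$ is contained in a wall of $P_1$.
A slot of $P'$ of width at most $\delta$ would therefore be a slot of $P_1$ reaching above $\beta$, and there is none.
So $P'$ is $\delta$-regular and (b) holds.
\end{proof}

\subsection{Closing In}

In order to apply Lemma~\ref{lem:step} repeatedly, we keep the region close to a \emph{diamond}
$D(c,t)=\{p:\|p-c\|_1\leq t\}$.
We verify clearness through the following observation.
A right wall that meets $p+[-6\delta,6\delta]^2$ contains the rightmost point of some row with $|y-y_p|\leq7\delta$.
Thus the box misses all right walls provided that
\begin{equation}
\label{eq:test}
\text{every nonempty row of $P$ with $|y-y_p|\leq7\delta$ has a point with $x>x_p+6\delta$.}
\end{equation}
Symmetric tests apply to the other three kinds of edges.

\begin{lemma}
\label{lem:diamond}
Let $P\subseteq S$ be a region with $S\cap D(c,3t/4)\subseteq P\subseteq D(c,t)$, where $c\in S$, and let $\delta\leq t/100$.
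If $P$ touches a side of $D(c,t)$, then the corresponding side of $P$ is $\delta$-clear.
\end{lemma}

\begin{proof}
Move the origin to $c$, and assume by symmetry that $P$ touches the side $x+y=-t$.
Let $p\in P$ satisfy $x_p+y_p\leq-t+\delta$, and assume, again by symmetry, that $x_p\leq y_p$.
Then $x_p\leq-(t-\delta)/2<-6\delta$ and $|y_p|\leq t-|x_p|\leq(t+\delta)/2$.
If the row at a height $y$ with $|y-y_p|\leq7\delta$ is nonempty, then $(0,y)\in S$ and $|y|\leq3t/4$, so $(0,y)\in P$.
Hence~\eqref{eq:test} holds.
\end{proof}

The only loss in Lemma~\ref{lem:step} occurs when $Q$ has side length $\delta$, since then there may be nobody who wants it.
As the region shrinks, this could happen at many different scales.
We avoid that by using the first such square as a target: we steer the region into it, and a single further scale suffices to get there.

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
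Start with $P=S$, which has no slots.
A \emph{step} applies Lemma~\ref{lem:step} to some side of $P$ and replaces $P$ by $P'$.
In outcome (b), if $Q$ has side length less than $\delta$, we give it to a waiting agent who values it at $1$; otherwise we call the step \emph{wasted}.
The squares $Q$ from different steps have disjoint interiors.
The scale will never increase, so $P$ is always regular at the current scale.
We stop as soon as all agents are served.
Suppose, for a contradiction, that this never happens.

\medskip\noindent\emph{Phase 1: Finding a target.}
Before each step, let $t=\max_{p\in P}\|p\|_1$ and $\delta=t/200$, and choose a side of $D(0,t)$ that $P$ touches.
We maintain the inclusion $S\cap D(0,t-7\delta)\subseteq P$.
It implies, by Lemma~\ref{lem:diamond}, that the chosen side is $\delta$-clear.
It is preserved because the step only removes points of norm at least $t-6\delta$, and $t$ does not increase.

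Fewer than $n$ steps serve an agent, and every step with outcome (a) lowers $k(P)$.
So we eventually reach a step that would be wasted, and we end Phase 1 without performing it.
Let $P_0$ be the region at this moment, $T$ the value of $t$, and $\delta_0=T/200$.
We have
\begin{equation}
\label{eq:sandwich}
S\cap D(0,T-7\delta_0)\subseteq P_0\subseteq D(0,T).
\end{equation}
Moreover, $P_0$ contains a light square $Z$ of side length $\delta_0$ whose center $z$ satisfies $T-6\delta_0\leq\|z\|_1\leq T$.

After applying a symmetry of $S$, we may write $z=(a,-b)$ with $b\geq|a|$.
Then $b\geq0.48\,T$ and $|a|\leq T/2$.
By~\eqref{eq:sandwich}, $P_0$ contains the projection of $Z$ onto the horizontal axis.
Since columns are connected, $P_0$ contains the rectangle
\[
R=[a-\delta_0/2,\ a+\delta_0/2]\times[-b,0].
\]

\noindent\emph{Phase 2: Reaching the target.}
From now on, fix $\delta=\delta_0/200$.
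Define diamonds $D_\lambda=D(c_\lambda,r_\lambda)$ for $\lambda\in[0,2]$ by interpolating centers and radii linearly between
\[
D_0=D(0,T),\qquad
D_1=D\bigl(z+(0,b/2),\,b/2\bigr),\qquad
D_2=D\bigl(z+(0,\delta_0/4),\,\delta_0/4\bigr).
\]
Recall that $D(c',r')\subseteq D(c,r)$ exactly when $\|c-c'\|_1\leq r-r'$.
Since $|a|+b\leq T$, the diamonds $D_\lambda$ are nested and decreasing, and so are the diamonds $D(c_\lambda,r_\lambda-7\delta)$.
For $\lambda\geq1$ the bottom vertex of $D_\lambda$ is $z$, and $D_2\subseteq Z$.

Before each step, let $\lambda$ be the largest value with $P\subseteq D_\lambda$.
If $\lambda=2$, the phase ends.
Otherwise $P$ touches a side of $D_\lambda$.
If $\lambda\geq1$, it touches one of the two upper sides, because the lines through the lower sides no longer move.
We perform a step on such a side.
It only removes points at $\ell_1$-distance at least $r_\lambda-6\delta$ from $c_\lambda$, so throughout the phase,
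\begin{equation}
\label{eq:kept}
P_0\cap D(c_\lambda,r_\lambda-7\delta)\subseteq P .
\end{equation}
We must check that the chosen side is $\delta$-clear.
\begin{itemize}
\item Case 1: $\lambda<1$.
Here $c_\lambda\in S$ and $r_\lambda/4\geq b/8\geq7\delta_0$.
As $D_\lambda\subseteq D_0$, we obtain
\[
D(c_\lambda,3r_\lambda/4)\subseteq D(c_\lambda,r_\lambda-7\delta_0)\subseteq D(0,T-7\delta_0).
\]
By~\eqref{eq:sandwich} and~\eqref{eq:kept}, $P$ contains $S\cap D(c_\lambda,3r_\lambda/4)$, and Lemma~\ref{lem:diamond} applies.
\item Case 2: $1\leq\lambda<2$.
Move the origin to $z$ and write $r=r_\lambda$.
Then $c_\lambda=(0,r)$, $50\delta<r\leq b/2$, and $R=[-100\delta,100\delta]\times[0,b]$.
By~\eqref{eq:kept}, $P$ contains the two segments
\[
\{0\}\times[7\delta,\,2r-7\delta]
\qquad\text{and}\qquad
[-21\delta,21\delta]\times\{r\}.
\]
By symmetry, assume that the chosen side is the NW side $y-x=2r$.
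Let $p\in P$ satisfy $y_p-x_p\geq2r-\delta$.
We need to show that $p+[-6\delta,6\delta]^2$ misses all right walls or all floors.
Since $p\in D_\lambda$, we have $x_p\leq\delta$ and $r-\delta\leq y_p\leq2r-|x_p|$.

If $x_p<-14\delta$, the first segment meets every row with $|y-y_p|\leq7\delta$ at a point to the right of the box.
By~\eqref{eq:test}, the box misses all right walls.
Otherwise $|x_p|\leq14\delta$ and $y_p\geq2r-15\delta>r+6\delta$.
Then the second segment meets every column with $|x-x_p|\leq7\delta$ at a point below the box, so the box misses all floors.
\end{itemize}

The wasted steps yield squares of side length $\delta=T/40000$ with disjoint interiors inside $D(0,T)$, whose area is $2T^2$.
Their number $j$ is therefore at most $3.2\cdot10^9$.
Thus only finitely many steps have outcome (b).
As all other steps lower $k(P)$, Phase 2 ends, and it does so with $P\subseteq Z$.

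\medskip\noindent\emph{Counting.}
Let $N$ be the total size of the families $\mathcal L$ over the steps performed so far.
The quantity $N+k(P)$ starts at $4$, does not increase in outcome (a), and increases by at most $2$ in outcome (b).
At most $n-1+j$ steps have outcome (b), and $k(P)\geq4$, so $N\leq2(n-1+j)$ at the end.
These $N$ squares, together with $Z$, cover $S$, and all of them are light.
A waiting agent thus values $S$ at no more than
\[
N+1\leq2n-1+6.4\cdot10^9<2n+C,
\]
which is a contradiction.
\end{proof}

Theorem~\ref{thm:prop} also applies when plots may be rectangles of aspect ratio at most some fixed number that is at least $2$.
For that setting, the previous guarantee was $\frac{1}{4n-5}$ and the upper bound is $\frac{1}{2n-1}$~\cite{SegalhaleviNiHa17}, so the leading constant is again $2$.

\section{Conclusion and Future Work}

We have shown that when square land is divided into square plots, envy-freeness costs at most a constant factor in the guaranteed share.
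Without envy-freeness, differing valuations cost no more than a constant number of additional agents would under identical valuations.

Two questions remain.
The first is whether the constant $C$ in Theorem~\ref{thm:prop} can be removed, as the half-proportionality conjecture predicts.
Our procedure loses nothing until it finds a light square whose size is comparable to that of the remaining region, so what is missing is an exact treatment of this final stage.
The second is the best constant in Theorem~\ref{thm:envy}, which in the plane lies between $2$ and $30$.
For two agents, envy-freeness is compatible with the optimal share of $1/4$~\cite{SegalhaleviNiHa20}, and we do not know whether it ever forces a loss when there are more agents.

\end{document}
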